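\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Output-Oblivious Chemical Reaction Networks\\ via Concavity on Grids}
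\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Chemical Reaction Network (CRN) is \emph{output-oblivious} if no reaction has the output
species as a reactant. Chugg, Hashemi and Condon showed that such CRNs, given a leader, stably
compute exactly those increasing semilinear functions $f:\N^2\to\N$ that are grid-affine or are
finite minima of fissure functions. We give a short proof of their theorem. Both sides turn out
to say that, away from the axes, $f$ is concave on every sufficiently sparse grid. Necessity
follows from one pumping argument and linear programming duality, with no case analysis of the
domains of $f$. Sufficiency follows from one CRN with four kinds of reactions, in which the leader
keeps no state. The argument extends to any number of inputs.
\end{abstract}

\section{Introduction}

Stochastic Chemical Reaction Networks (CRNs) model computation by a well-mixed collection of
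molecules. The inputs and the output are counts of designated species, and the order of the
reactions is outside the programmer's control. The functions that can be computed correctly
despite this, or \emph{stably computed}, are the semilinear ones \cite{AAER,CDS}.

Some of these computations have to overshoot. The reaction $X_1+X_2\to Y$ computes
$\min(n_1,n_2)$ and never takes back a copy of $Y$, so a second CRN can safely feed on its output.
The usual CRN for $\max(n_1,n_2)$ produces $n_1+n_2$ copies of $Y$ and destroys the surplus, which
fails if a second CRN gets to the surplus first. Which functions can be computed by an
\emph{output-oblivious} CRN, one that never uses $Y$ as a reactant?

Such functions must be increasing \cite{DH}. Chugg, Hashemi and Condon \cite{CHC} gave the full
answer for two inputs and a leader. Their proof of necessity cuts the plane into points, lines and
wedges, and compares the affine pieces of $f$ both within a grid and across grids. Their proof of
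sufficiency builds a CRN whose state tracks two line indices and a deficit of outputs. Severson,
Haley and Doty \cite{SHD} independently treated any number of inputs, in terms of minima of
\emph{quilt-affine} (linear plus periodic) functions. Their CRNs are simpler, but their proof of
necessity again decomposes the domain into regions, and needs separate arguments for the
``determined'' regions and for the thin, ``under-determined'' ones between them. The leaderless
model is treated in \cite{HCC}, and the continuous model in \cite{CKRS}.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{CHC}. The terms in it are defined in
Section~\ref{sec:prelims}.

\begin{theorem}[\cite{CHC}]\label{thm:main}
Let $f:\N^2\to\N$ be semilinear. Then $f$ is output-oblivious exactly when it is increasing and,
in addition, is grid-affine or is a minimum of finitely many fissure functions.
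\end{theorem}

As in \cite{CHC}, we prove necessity for the larger class of \emph{output-monotonic} CRNs, in which
$Y$ may be a catalyst.

The idea can be seen in the simplest fissure function of \cite{CHC}, which equals
$\min(n_1+1,n_2+1)$ except that it dips by $1$ on the diagonal. The dip spoils concavity. But on
the points with $n_1\equiv n_2 \pmod 2$ the function is
\[
\min\Big(n_1+1,\ n_2+1,\ \frac{n_1+n_2}{2}\Big),
\]
and on the remaining points it is $\min(n_1+1,n_2+1)$. So it is concave on each grid of period
$2$, and the dip is accounted for by one more affine function, whose gradient is the average of
the other two. We call functions that behave in this way \emph{grid-concave}, and we show that each
side of Theorem~\ref{thm:main} is equivalent to $f$ being increasing and grid-concave.

The main saving is in the proof that output-monotonic functions are grid-concave. Each direction
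along which $f$ grows linearly gives one linear constraint on the possible gradients of $f$. These
constraints define a polyhedron, and its vertices bound $f$ at all large inputs by one and the same
calculation. We never ask which domains of $f$ are adjacent, parallel or thin. A second saving is
that an increasing grid-concave function is a minimum of \emph{staircases}, sums of one-variable
step functions that need only one reaction per variable. Neither step depends on the dimension, so
a few more lines give the following form of the characterization in \cite{SHD}.

\begin{theorem}\label{thm:general}
For a semilinear function $f:\N^d\to\N$, the following are equivalent: $f$ is output-oblivious;
$f$ is output-monotonic; $f$ is a minimum of finitely many staircases.
\end{theorem}

Three ingredients come from earlier work, and we prove each in the form we need. The use of
Dickson's Lemma in Lemma~\ref{lem:pump} is that of \cite[Section 4.1]{CHC} and
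\cite[Lemma 4.1]{SHD}. Rounding the input up to a grid and taking a minimum
(Lemma~\ref{lem:round}) is the idea of the Stitching Lemma of \cite{CHC}. Averaging gradients while
enlarging the period (Lemma~\ref{lem:average}) is a device used for under-determined regions in
\cite[Section 7]{SHD}. A property analogous to grid-concavity, periodic convexity, is known for
value functions of integer programs \cite{ER,Lig}; we do not use those results. The only results
that we take without proof are Dickson's Lemma and the basic theorems of linear programming.

Section~\ref{sec:prelims} contains the definitions and three elementary lemmas.
Section~\ref{sec:suff} proves sufficiency in Theorem~\ref{thm:main}, and Section~\ref{sec:nec}
proves necessity. Theorem~\ref{thm:general} is deduced in Appendix~\ref{app:general}.

\section{Preliminaries}\label{sec:prelims}

Vectors are compared coordinatewise, and $f$ is \emph{increasing} if $\bn\le\bn'$ implies
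$f(\bn)\le f(\bn')$. Affine functions have rational coefficients. We write $\be_i$ for the $i$th
unit vector. For Theorem~\ref{thm:main} the reader may take $d=2$ throughout.

\subsection{Chemical Reaction Networks (CRNs)}

A CRN has a finite set of species and a finite set of reactions. A \emph{configuration} is a vector
of species counts. A reaction $\mathbf{s}\to\mathbf{t}$ can fire in any configuration
$\bc\ge\mathbf{s}$, and changes it to $\bc-\mathbf{s}+\mathbf{t}$. Reachability is
\emph{additive}: if $\bc'$ is reachable from $\bc$, then $\bc'+\bz$ is reachable from $\bc+\bz$ for
every configuration $\bz$.

On input $\bn\in\N^d$, the CRN starts with $n_i$ copies of each input species $X_i$, one copy of
the leader $L$, and nothing else. A configuration is \emph{stable} if no sequence of reactions from
it changes the count of the output species $Y$. The CRN \emph{stably computes} $f:\N^d\to\N$ if,
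from every configuration reachable on input $\bn$, it can reach a stable configuration with
$f(\bn)$ copies of $Y$. The CRN is \emph{output-oblivious} if $Y$ is not a reactant of any reaction,
and \emph{output-monotonic} if the count of $Y$ never decreases in an execution on any input. A
function has either property if a CRN with that property stably computes it. Every
output-oblivious function is output-monotonic.

\subsection{Linear Sets, Grids, and Semilinear Functions}

A \emph{linear set} is a set $\bb+\N\bv_1+\dots+\N\bv_s$ with \emph{base} $\bb\in\N^d$ and nonzero
\emph{generators} $\bv_j\in\N^d$. It is a \emph{line} if $s=1$. A function $f:\N^d\to\N$ is
\emph{semilinear} if $\N^d$ is a finite union of linear sets, the \emph{domains} of $f$, on each of
which $f$ is affine.

A \emph{grid} is a set $\{\br+(\alpha_1p_1,\dots,\alpha_dp_d):\alpha_i\in\N\}$ with \emph{offset}
$\br\in\N^d$ and \emph{periods} $p_i\in\N$. For $p\ge1$ we call $\br+p\N^d$ a \emph{full grid of
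period $p$}. In the plane, the grids $\br+\N p\be_i$ are the \emph{axis-parallel lines of period
$p$}. A \emph{wedge} is an intersection of a full grid with finitely many rational half-planes that
does not fit between two parallel lines. Near the axes, a semilinear function of two variables is
simple.

\begin{lemma}\label{lem:boundary}
Let $f:\N^2\to\N$ be semilinear and let $\bo\in\N^2$. For every sufficiently divisible $p$, the set
$\N^2\setminus(\bo+\N^2)$ is a finite union of points and axis-parallel lines of period $p$, on
each of which $f$ is affine.
\end{lemma}

\begin{proof}
Let $p$ be any common multiple of the nonzero entries of all generators. The set is a finite union
of rows and columns; consider a row $n_2=c$. A point of this row uses each non-horizontal generator
at most $c$ times. So every sufficiently distant point $\bn$ of the row lies in a domain with a
horizontal generator, and this domain contains $\bn+\N p\be_1$. The lines that start at $p$
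consecutive such points cover all but finitely many points of the row. Columns are symmetric.
\end{proof}

\subsection{Grid-Affine, Fissure, and Grid-Concave Functions}

The first two definitions are those of \cite{CHC}.

\begin{definition}[Grid-affine function]
A function $f:\N^2\to\N$ is \emph{grid-affine} if, for some $p$, the set $\N^2$ is a finite union of
points, axis-parallel lines of period $p$ and full grids of period $p$, on each of which $f$ is
affine.
\end{definition}

\begin{definition}[Fissure function]\label{def:fissure}
Let $\G\subseteq\N^2$ be a full grid. Let $f:\G\to\N$ be increasing and \emph{semiaffine}, meaning
that $\G$ is a finite union of points, lines and wedges on which $f$ is affine. Then $f$ is a
\emph{partial fissure function} if, for some $\bo$ and all $\bn\in\G$ with $\bn\ge\bo$,
\begin{equation}\label{eq:fissure}
f(\bn)=\min\big(\vp_A(\bn),\vp_B(\bn)\big)-\delta\big(\vp_A(\bn)-\vp_B(\bn)\big).
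\end{equation}
Here $\delta:\Z\to\N$ has finite support, and $\vp_A,\vp_B$ are affine functions, integer-valued on
$\G$, whose gradients $A,B\ge\mathbf{0}$ satisfy $A_1>B_1$ and $A_2<B_2$.\footnote{In \cite{CHC} the
constant terms of $\vp_A$ and $\vp_B$ are required to be integers. They must be measured at the
offset of $\G$, as they are here. Measured at the origin, the requirement would wrongly exclude
$\min(\lfloor n_1/2\rfloor,\lfloor n_2/2\rfloor)$, which is computed by $2X_1+2X_2\to Y$ and equals
$n_1/2-1/2$ on a wedge. Our proof of sufficiency does not use this requirement.}
A function $f:\N^2\to\N$ is a \emph{fissure function} if, for some $p$, it restricts to a partial
fissure function on each of the $p^2$ residue classes modulo $p$.
\end{definition}

\begin{definition}[Grid-concave function]
A function $f$ is \emph{concave on a grid} $\G$ if it agrees on $\G$ with the minimum of finitely
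many affine functions that are integer-valued on $\G$. A function $f:\N^d\to\N$ is
\emph{grid-concave} if, for some $\bo$ and $p$, it is concave on every grid $\br+p\N^d$ with
$\br\ge\bo$.
\end{definition}

Concavity passes to subgrids, so we may always increase $\bo$ and replace $p$ by a multiple. In
particular, a finite minimum of grid-concave functions is grid-concave. The following test for
concavity serves both directions of Theorem~\ref{thm:main}.

\begin{lemma}[Averaging Lemma]\label{lem:average}
Let $\G$ be a full grid of period $p$, let $f:\G\to\N$, let $\V\subset\Q^d$ be finite, and let $C$
be a positive integer. Suppose that each $\bx\in\G$ has a nonempty set $I\subseteq\V$ such that, for
all $\by\in\G$,
\begin{enumerate}
\item[(i)] $f(\by)-f(\bx)\le\ip{\ba}{\by-\bx}+C$ for every $\ba\in I$, and
\item[(ii)] $f(\by)-f(\bx)\le\ip{\ba}{\by-\bx}$ if this inner product is the same for all
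$\ba\in I$.
\end{enumerate}
Then, for some multiple $P$ of $p$, $f$ is concave on every full grid $\G'\subseteq\G$ of period
$P$.
\end{lemma}

\begin{proof}
Let $M=C\cdot|\V|!$, and choose $P$ so that $P\ba\in M\Z^d$ for all $\ba\in\V$. For $\bx\in\G'$ put
\[
\psi_\bx(\by)=f(\bx)+\frac1{|I|}\sum_{\ba\in I}\ip{\ba}{\by-\bx}.
\]
For $\by\in\G'$ the numbers $\ip{\ba}{\by-\bx}$ are multiples of $M$, so $\psi_\bx(\by)$ is an
integer. If these numbers are all equal, then $f(\by)\le\psi_\bx(\by)$ by (ii). If not, their
average exceeds the least of them by at least $M/|I|\ge C$, and $f(\by)\le\psi_\bx(\by)$ by (i).
Since $\psi_\bx(\bx)=f(\bx)$, we have $f=\min_{\bx\in\G'}\psi_\bx$ on $\G'$. Finally, if $\bx$ and
$\bx'$ have the same set $I$, then $\psi_\bx-\psi_{\bx'}$ is a constant, which is at most $0$ at
$\bx$ and at least $0$ at $\bx'$. So there are only finitely many distinct functions $\psi_\bx$.
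\end{proof}

To pass from one grid to all of $\N^d$, we round the input up.

\begin{definition}[Staircase]
Given a grid $\G$ with offset $\br$ and periods $p_i$, let $h_i(\bn)$ be the least $\alpha\in\N$
with $r_i+\alpha p_i\ge n_i$, or $\infty$ if there is none. A \emph{staircase} over $\G$ is a
function $g:\N^d\to\N\cup\{\infty\}$ of the form
\[
g(\bn)=c+w_1h_1(\bn)+\dots+w_dh_d(\bn),
\]
where $c,w_i\in\N$, and $w_i=1$ whenever $p_i=0$.
\end{definition}

Staircases are increasing, and those over full grids take finite values.

\begin{lemma}\label{lem:round}
Let $f:\N^d\to\N$ be increasing, and concave on a grid $\G$. Then there are finitely many
staircases over $\G$, each at least $f$ on all of $\N^d$, whose minimum equals $f$ on $\G$.
\end{lemma}

\begin{proof}
Let $\vp$ be one of the affine functions whose minimum is $f$ on $\G$. Put $c=\vp(\br)$, and put
$w_i=\vp(\br+p_i\be_i)-\vp(\br)$ when $p_i>0$. These are nonnegative integers because $\vp$ takes
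values in $\N$ on $\G$, so they define a staircase $g$. If $g(\bn)$ is finite, then the point
$\bn'\in\G$ with $n'_i=r_i+h_i(\bn)p_i$ satisfies $\bn'\ge\bn$, and so
$g(\bn)=\vp(\bn')\ge f(\bn')\ge f(\bn)$. For $\bn\in\G$ we have $\bn'=\bn$, so $g=\vp$ on $\G$.
\end{proof}

\section{Proof of Sufficiency in Theorem~\ref{thm:main}}\label{sec:suff}

Lemma~\ref{lem:fissure} shows that the functions named in Theorem~\ref{thm:main} are grid-concave.
Lemma~\ref{lem:crn} gives the only CRN construction that we need.

\begin{lemma}\label{lem:fissure}
Grid-affine functions and fissure functions are grid-concave.
\end{lemma}

\begin{proof}
For a grid-affine function, take $\bo$ larger in both coordinates than all the offsets. Then
$\bo+\N^2$ avoids the points and lines, and each grid $\br+p\N^2$ with $\br\ge\bo$ lies in a full
grid on which $f$ is affine.

For a fissure function, consider one residue class, and let $\G$ be the grid of its points
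$\bn\ge\bo$, on which \eqref{eq:fissure} holds. We apply Lemma~\ref{lem:average} with $\V=\{A,B\}$
and with $C\ge|k|+\delta(k)$ for all $k$ in the support of $\delta$. Note that $f\le\vp_A$ and
$f\le\vp_B$ on $\G$. Let $\bx\in\G$. If $f(\bx)=\vp_A(\bx)$, then $I=\{A\}$ satisfies (i) and (ii),
and likewise for $B$. Otherwise take $I=\{A,B\}$. Both $\vp_A(\bx)$ and $\vp_B(\bx)$ are then at
most $f(\bx)+C$, which gives (i). If $\ip{A}{\by-\bx}=\ip{B}{\by-\bx}$, then $\vp_A-\vp_B$ has the
same value at $\bx$ and $\by$, so \eqref{eq:fissure} gives (ii) with equality. To finish, take a
common multiple of the periods $P$ obtained for the different classes.
\end{proof}

\begin{lemma}\label{lem:crn}
If $f:\N^d\to\N$ is the minimum of staircases $g_1,\dots,g_m$, then $f$ is output-oblivious.
\end{lemma}

\begin{proof}
Write $g_j=c_j+\sum_i w_{ji}h_{ji}$, over a grid with offset $(r_{ji})_i$ and periods $p_{ji}$. Use
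the following reactions, where $1\le i\le d$ and $1\le j\le m$:
\begin{align}
L&\to\textstyle\sum_j\big(c_jY_j+\sum_i p_{ji}X_{ji}\big),\label{r:leader}\\
X_i&\to\textstyle\sum_j X_{ji},\label{r:copy}\\
(r_{ji}+p_{ji}+1)X_{ji}&\to(r_{ji}+1)X_{ji}+w_{ji}Y_j,\label{r:step}\\
Y_1+\dots+Y_m&\to Y.\label{r:min}
\end{align}
The species $Y$ is never a reactant. On input $\bn$, after reaction \eqref{r:step} for the pair
$(j,i)$ has fired $\alpha$ times, there are at most $n_i+p_{ji}-\alpha p_{ji}$ copies of $X_{ji}$,
with equality once $L$ and $X_i$ are used up. That many copies allow another firing exactly when
$r_{ji}+\alpha p_{ji}<n_i$, that is, when $\alpha<h_{ji}(\bn)$. So at most $g_j(\bn)$ copies of
$Y_j$ are ever produced, and the count of $Y$ never exceeds $f(\bn)$.

From any reachable configuration we can use up $L$ and the $X_i$, then fire reactions
\eqref{r:step} until at least $f(\bn)$ copies of each $Y_j$ have been produced in total, and then
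fire \eqref{r:min} until there are $f(\bn)$ copies of $Y$. The count of $Y$ can now neither rise nor
fall, so this configuration is stable.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main} (if direction).}
\emph{Let $f:\N^2\to\N$ be semilinear and increasing. If $f$ is grid-affine or a minimum of finitely
many fissure functions, then $f$ is output-oblivious.}

\begin{proof}
By Lemma~\ref{lem:fissure}, $f$ is grid-concave, so some quadrant $\bo+\N^2$ is covered by $p^2$
full grids on which $f$ is concave. By Lemma~\ref{lem:boundary}, the rest of $\N^2$ is covered by
finitely many grids on which $f$ is affine, and hence concave. Applying Lemma~\ref{lem:round} to all
of these grids expresses $f$ as a finite minimum of staircases. Now apply Lemma~\ref{lem:crn}.
\end{proof}

\section{Proof of Necessity in Theorem~\ref{thm:main}}\label{sec:nec}

Section~\ref{sec:pump} contains all of our reasoning about output-monotonic CRNs.
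Section~\ref{sec:concave} deduces grid-concavity, and Section~\ref{sec:finish} restates it in terms
of fissure functions.

\subsection{A Pumping Lemma}\label{sec:pump}

Suppose that an output-monotonic CRN stably computes $f$. Then no configuration reachable on input
$\bn$ has more than $f(\bn)$ copies of $Y$. An execution on input $\bn$ can also be run on any input
$\bn'\ge\bn$, so $f$ is increasing. The next lemma says that a rate of growth achieved along one
line is guaranteed at all large inputs. It uses Dickson's Lemma \cite{Dickson}: every infinite
sequence $\bc_0,\bc_1,\dots$ in $\N^k$ has terms $\bc_i\le\bc_j$ with $i<j$.

\begin{lemma}\label{lem:pump}
Let $f:\N^d\to\N$ be output-monotonic, let $\bb,\bv\in\N^d$, and suppose that
$f(\bb+j\bv)=f(\bb)+j\lambda$ for all $j\in\N$. Then there are an integer $t\ge1$ and $\bo\in\N^d$
such that $f(\bn+t\bv)\ge f(\bn)+t\lambda$ for all $\bn\ge\bo$.
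\end{lemma}

\begin{proof}
For each $j$, let $\bc_j$ be a configuration with $f(\bb+j\bv)$ copies of $Y$ that is reachable on
input $\bb+j\bv$. Choose $i<j$ with $\bc_i\le\bc_j$, and put $t=j-i$ and $\bo=\bb+i\bv$. Given
$\bn\ge\bo$, let $\bz$ consist of the input molecules that represent $\bn-\bo$. On input $\bn$ the
CRN can reach $\bc_i+\bz$, and from there some $\bc$ with $f(\bn)$ copies of $Y$. On input
$\bn+t\bv$ it can reach $\bc_j+\bz$, and from there, by additivity, $\bc+(\bc_j-\bc_i)$. This
configuration has $f(\bn)+t\lambda$ copies of $Y$.
\end{proof}

For example, $\max(n_1,n_2)$ grows at rate $1$ along the first axis, but does not grow in that
direction when $n_2$ is much larger than $n_1$. So it is not output-monotonic.

\subsection{Concavity of Output-Monotonic Functions}\label{sec:concave}

We use linear programming duality in the following standard form \cite[Chapters 7 and 8]{Schrijver}.
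Let
\[
D=\{\ba\in\R^d:\ip{\ba}{\bv_j}\ge\lambda_j\text{ for }1\le j\le m\}
\]
be a nonempty rational polyhedron contained in the nonnegative orthant. Then its set $\V$ of
vertices is finite, nonempty and rational. For every $\bu\ge\mathbf{0}$ there are $\gamma_j\ge0$
such that
\begin{equation}\label{eq:duality}
\sum_j\gamma_j\bv_j=\bu,\qquad \sum_j\gamma_j\lambda_j=\min_{\ba\in\V}\ip{\ba}{\bu},
\end{equation}
and such that the $\bv_j$ with $\gamma_j>0$ are linearly independent.

\begin{lemma}\label{lem:concave}
Every output-monotonic semilinear function $f:\N^d\to\N$ is grid-concave.
\end{lemma}

\begin{proof}
For each domain of $f$, with base $\bb$, and each of its generators $\bv$, list the pair
$(\bv,\,f(\bb+\bv)-f(\bb))$. Add the pairs $(\be_i,0)$, and call the resulting list
$(\bv_1,\lambda_1),\dots,(\bv_m,\lambda_m)$. The polyhedron $D$ defined by this list lies in the
nonnegative orthant, and contains every $\ba$ whose entries are all large. Let $\V$ be its set of
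vertices. We bound $f$ from above and from below in terms of $\V$, and then check the hypotheses of
the Averaging Lemma.

\medskip\noindent\textbf{An upper bound.}
Choose a positive integer $C$ with $|f(\bb)-\ip{\ba}{\bb}|\le C$ for all bases $\bb$ and all
$\ba\in\V$. Any point of $\N^d$ can be written as $\bn=\bb+\sum_j\alpha_j\bv_j$ using the base and
generators of a domain that contains it. Then, for every $\ba\in\V$,
\begin{equation}\label{eq:upper}
f(\bn)-\ip{\ba}{\bn}
=f(\bb)-\ip{\ba}{\bb}-\sum_j\alpha_j\big(\ip{\ba}{\bv_j}-\lambda_j\big)\le C.
\end{equation}

\noindent\textbf{A lower bound.}
There are $t\ge1$ and $\bo$ such that
\begin{equation}\label{eq:pumped}
f(\bn+t\bv_j)\ge f(\bn)+t\lambda_j\qquad\text{for all $j$ and all }\bn\ge\bo.
\end{equation}
For the pairs $(\be_i,0)$ this holds because $f$ is increasing. For the others it is
Lemma~\ref{lem:pump}; that inequality can be iterated, so a common multiple of the values of $t$
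works for all pairs. We also take $\bo$ strictly larger than every base in every coordinate.

Let $q$ be a positive common multiple of the nonzero $d\times d$ minors of the matrix with columns
$\bv_j$, which has rank $d$. For $\bu\in\N^d$, Cramer's rule shows that the coefficients in
\eqref{eq:duality} satisfy $q\gamma_j\in\N$. Applying \eqref{eq:pumped} $q\gamma_j$ times for each
$j$ gives $f(\bn+tq\bu)\ge f(\bn)+tq\min_{\ba\in\V}\ip{\ba}{\bu}$. With $p=tq$, this says that
\begin{equation}\label{eq:lower}
f(\bn+\bu)\ge f(\bn)+\min_{\ba\in\V}\ip{\ba}{\bu}\qquad\text{for all }\bn\ge\bo\text{ and }\bu\in p\N^d.
\end{equation}

\noindent\textbf{Averaging.}
Let $\G$ be one of the $p^d$ full grids of period $p$ that partition $\bo+\N^d$, and let
$\bx\in\G$. Pick a domain containing $\bx$, and let $(\bv,\lambda)$ be the sum of the pairs listed
for that domain. Since $\bx$ exceeds the base in every coordinate, every entry of $\bv$ is
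positive. All $\ba\in\V$ satisfy $\ip{\ba}{\bv}\ge\lambda$. Let
\[
I=\{\ba\in\V:\ip{\ba}{\bv}=\lambda\}.
\]
Let $\by\in\G$. If $s$ is a large multiple of $p$, then $\bx+s\bv-\by\in p\N^d$, and
\eqref{eq:lower} gives
\[
f(\bx)+s\lambda=f(\bx+s\bv)\ge f(\by)+\min_{\ba\in\V}\ip{\ba}{\bx+s\bv-\by}.
\]
Equivalently,
\[
f(\by)-f(\bx)\le\max_{\ba\in\V}\Big(\ip{\ba}{\by-\bx}-s\big(\ip{\ba}{\bv}-\lambda\big)\Big).
\]
As $s\to\infty$, the terms with $\ba\notin I$ tend to $-\infty$. Hence $I$ is nonempty and
$f(\by)-f(\bx)\le\max_{\ba\in I}\ip{\ba}{\by-\bx}$, which implies condition (ii) of
Lemma~\ref{lem:average}.

If $\ba\in I$, then $\ip{\ba}{\bv_j}=\lambda_j$ for every pair of the chosen domain. So the sum in
\eqref{eq:upper} vanishes at $\bn=\bx$, and $f(\bx)-\ip{\ba}{\bx}\ge-C$. Subtracting this from
\eqref{eq:upper} at $\bn=\by$ gives condition (i), with constant $2C$. Thus Lemma~\ref{lem:average}
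applies to each of the $p^d$ grids, and a common multiple of the resulting periods shows that $f$
is grid-concave.
\end{proof}

\subsection{Proof of Necessity}\label{sec:finish}

It remains to group the staircases of Lemma~\ref{lem:round} in pairs. The fissure functions that
result all have $\delta=0$: as in the example of the introduction, any dips have been absorbed into
additional affine functions.

\medskip\noindent\textbf{Theorem~\ref{thm:main} (only if direction).}
\emph{Let $f:\N^2\to\N$ be semilinear and output-monotonic. Then $f$ is increasing, and it is
grid-affine or a minimum of finitely many fissure functions.}

\begin{proof}
We saw in Section~\ref{sec:pump} that $f$ is increasing. By Lemmas~\ref{lem:concave} and
\ref{lem:round}, there are staircases $g_1,\dots,g_m$ over full grids of some period $p$, each at
least $f$ everywhere, whose minimum is $f$ on a quadrant $Q=\bo+\N^2$. Increase $\bo$ beyond all
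their offsets. Then $g_j(\bn+p\be_i)=g_j(\bn)+w_{ji}$ for $\bn\in Q$. So $g_j$ is affine on each
full grid of period $p$ in $Q$, always with the same gradient
$\ba_j=(w_{j1},w_{j2})/p\ge\mathbf{0}$.

If $\ba_j\ge\ba_l$ and $\ba_j\ne\ba_l$, then $g_j>g_l$ once both inputs are large. After increasing
$\bo$ again, we may therefore discard every $g_j$ whose gradient is not minimal. Any two distinct
gradients that remain are incomparable, so they can be named $A$ and $B$ with $A_1>B_1$ and
$A_2<B_2$. Replace $p$ by a multiple for which Lemma~\ref{lem:boundary} holds.

If only one gradient remains, then $f$ is affine on each full grid of period $p$ in $Q$, and
Lemma~\ref{lem:boundary} shows that $f$ is grid-affine. Otherwise, for each pair $j,l$ with
$\ba_j\ne\ba_l$, define
\[
F_{jl}(\bn)=\begin{cases}
\min\big(g_j(\bn),g_l(\bn)\big),&\bn\in Q,\\
f(\bn),&\bn\notin Q.
\end{cases}
\]
Every remaining index belongs to such a pair, so $f$ is the minimum of the $F_{jl}$. Each $F_{jl}$
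is increasing, because both of its formulas are increasing, $F_{jl}\ge f$, and $Q$ is closed
upwards. On each residue class modulo $p$, it satisfies \eqref{eq:fissure} for $\bn\ge\bo$, with
$\delta=0$. It is also semiaffine there: the line $\vp_A=\vp_B$ has positive slope and splits the
part inside $Q$ into two wedges, and Lemma~\ref{lem:boundary} covers the part outside $Q$. So each
$F_{jl}$ is a fissure function.
\end{proof}

\section{Conclusions and Future Work}

We have reproved the characterization of output-oblivious functions by way of concavity on grids.
The proof shows that fissures need no chemistry of their own: the reactions
\eqref{r:leader}--\eqref{r:min} compute every output-oblivious function.

Our use of Dickson's Lemma gives no bound on the period or on the number of staircases, and it
would be useful to bound both in terms of the size of a given CRN. One may also ask whether the
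polyhedron $D$ leads to a shorter proof of the leaderless characterization in \cite{HCC}.

\appendix
\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\begin{proof}
A finite minimum of staircases is output-oblivious by Lemma~\ref{lem:crn}, and hence
output-monotonic. Conversely, let $f$ be semilinear and output-monotonic, and therefore increasing.
By Lemma~\ref{lem:round}, it suffices to cover $\N^d$ by finitely many grids on which $f$ is
concave. We use induction on $d$, the case $d=0$ being trivial.

Lemma~\ref{lem:concave} gives such a cover of some set $\bo+\N^d$. The remaining points lie in
finitely many hyperplanes $n_i=c$. The restriction of $f$ to such a hyperplane is semilinear,
because its points use each generator with nonzero $i$th entry at most $c$ times. It is also
output-monotonic: take the CRN for $f$, drop $X_i$ from the inputs, and add a new leader $L'$ with
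the reaction $L'\to L+cX_i$. By induction, the hyperplane is covered by finitely many grids on which
$f$ is concave, and these are grids of $\N^d$ with $p_i=0$.
\end{proof}

\end{document}
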